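# The General Form of Locally Variational Equations: Pfaffians and the Absence of a Solution in Finite Terms

Claude

*Autonomous unpublished manuscript*

**Abstract.** The variationally trivial Lagrangians of a given order are described by one formula containing arbitrary functions. We study the corresponding problem for locally variational equations of order $r$. We prove that such a formula, valid for all numbers of variables, exists only for $r\le 1$, and in the case of one equation only for $r\le 3$. For systems of even order it fails already with two independent and two dependent variables. The obstruction lies in the coefficient of the highest hyper-Jacobian. For one equation of order $2k$ in sufficiently many variables, the constant coefficient equations which this coefficient must obey in the derivatives of order $k$ are exactly the equations of the variety of Pfaffian forms of degree $k$. A general solution by integrals exists in all cases.

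## 1 Introduction

Two classification problems arise at each finite order of the Lagrangian formalism: to describe the kernel of the Euler-Lagrange operator, and to describe its image. The first is solved. A variationally trivial Lagrangian of order $r$ is a combination of hyper-Jacobians whose coefficients are explicit differential expressions in arbitrary functions [2], [4], [11, §7].

The second has only a partial answer. A locally variational equation of order $r$ is also a combination of hyper-Jacobians [1, Prop. 4.52], [11, §8]. Grigore [11, §8] points out that the coefficients are now subject to further conditions, and he leaves the most general expression open. Formulas in arbitrary functions are known for ordinary differential equations [15], for first order systems [13] and for one second order equation [3], [6]. For second order systems, symmetry conditions on the coefficients were found in [12] and, in the Lorentz invariant case, in [18], [21]. In higher order, Saunders [20] constructed determinantal Lagrangians whose equations have reduced order.

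We show that the second problem has no solution of the expected kind. Let $n$ and $m$ be the numbers of independent and dependent variables. Consider any formula involving finitely many arbitrary functions, of any prescribed arguments, and finitely many of their derivatives. The formula may be nonlinear. By Theorem 6.2, it cannot describe the locally variational equations of order $r$ when

- $r\ge2$ is even and $n,m\ge2$;
- $r\ge3$ is odd and $n,m\ge 2r^3$;
- $r\ge4$, $m=1$ and $n\ge r^3/2$.

We also find the conditions on the coefficient $w$ of the hyper-Jacobian of highest degree. Take one equation of order $2k$, with $n$ large. By Theorem 5.1, a polynomial in the derivatives of order $k$ occurs as $w$ if and only if it is a linear combination of powers of expressions $\operatorname{Pf}B(d)\,y$. Here $B$ is a skew $2k\times2k$ matrix of first order operators with constant coefficients. As a consequence, the classification problem contains the permanent versus determinant problem in the form of Mulmuley and Sohoni.

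Our tools have several sources. The symbols are those of Gel'fand and Dikii [10] and of [4]. Fock spaces were applied to these questions in [11]. Our use of $r$ families of odd variables is suggested by the differential worms of Kochan and Ševera [14]; two such families appear in the description of Galileons in [7]. The notion of a solution in finite terms goes back to Monge and Hilbert.

In Section 2 we turn the Helmholtz-Sonin equations into a system with constant coefficients and solve it by integrals. Section 3 introduces symbols and leading coefficients. Section 4 contains the main technical step, a representation of symbols by Berezin integrals. In Section 5 we derive the equations for the leading coefficients, and in Section 6 the non-existence theorem. Section 7 lists the cases left open. The Appendix contains a lemma on the ideal of Pfaffians.

## 2 The Helmholtz-Sonin Equations of a Given Order

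Everything is local and smooth. The jet space $J^r$ has coordinates $x^i$ and $y^\sigma_I$, with $i\le n$, $\sigma\le m$, $I\in\mathbb N^n$ and $|I|\le r$. "Of order $r$" means "of order at most $r$", and we put $k=\lfloor r/2\rfloor$. The formal derivatives are $d_i$. We write
$$\partial^I_\sigma=\frac{\partial}{\partial y^\sigma_I},\qquad E_\sigma(L)=\sum_I(-d)^I\partial_\sigma^IL,\qquad \Lambda_\sigma(\xi)=\sum_I\xi^I\partial^I_\sigma\quad(\xi\in\mathbb C^n).$$
The commutation rule for $\partial^I_\sigma$ and $d_i$ becomes
$$\Lambda_\sigma(\xi)\,d_i=(d_i+\xi_i)\,\Lambda_\sigma(\xi).\tag{2.1}$$

A differential equation $T=(T_\sigma)$ is locally variational if and only if it satisfies the Helmholtz-Sonin equations [2], [11, §5]:
$$\Lambda_\nu(\xi)T_\sigma=\sum_I(-d-\xi)^I\partial^I_\sigma T_\nu .\tag{2.2}$$
On a ball centred at the origin it then has the Tonti-Vainberg Lagrangian $\int_0^1y^\sigma T_\sigma(x,ty)\,dt$. For $m=1$ and odd $r$, the part of degree $r$ of (2.2) shows that $T$ has order $r-1$.

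The transformations $(x,y)\mapsto(x+a,y+p(x))$, with $p$ polynomial, act transitively on $J^r$. They preserve local variationality and commute with every $\partial^I_\sigma$.

We call a function $L$ of order $r$ *admissible* if
$$\deg_\xi\ \Lambda_\sigma(\xi+\eta)\Lambda_\nu(-\xi)L\le r\qquad\text{for all }\sigma,\nu.\tag{2.3}$$
This is a linear system with constant coefficients. Let $\mathfrak a$ be its ideal in the polynomial ring of the $\partial^I_\sigma$, $|I|\le r$. We regard this ring as the ring of functions of $m$ polynomials $\lambda_\sigma(\xi)=\sum\lambda_{\sigma,I}\xi^I$. On the zero set of $\mathfrak a$ we have $\deg\lambda_\sigma(\xi)\lambda_\sigma(-\xi)\le r$, so $\deg\lambda_\sigma\le k$.

Identities of the type (2.3) underlie the polynomiality theorems of [1], [2]. We need them in the following form.

**Proposition 2.1.** *The components of a locally variational equation of order $r$ are admissible. On a ball centred at the origin, the locally variational equations of order $r$ are exactly the $E(L)$ with $L$ admissible.*

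**Proof:** (i) Apply $\Lambda_\tau(\xi')$ to (2.2). By (2.1),
$$\Lambda_\tau(\xi')\Lambda_\nu(\xi)T_\sigma=\sum_I(-d-\xi-\xi')^I\partial^I_\sigma\Lambda_\tau(\xi')T_\nu.$$
For fixed $\xi+\xi'$ the right side has degree at most $r$ in $\xi'$. So $T_\sigma$ is admissible.

(ii) We have
$$\Lambda_\tau(\xi')\Lambda_\nu(\xi)(y^\sigma T_\sigma)=y^\sigma\Lambda_\tau(\xi')\Lambda_\nu(\xi)T_\sigma+\Lambda_\tau(\xi')T_\nu+\Lambda_\nu(\xi)T_\tau .$$
Hence $y^\sigma T_\sigma$ is admissible, and so is the Tonti-Vainberg Lagrangian.

(iii) Let $L$ be admissible, and write $\Lambda_\sigma(-\eta-\xi)\Lambda_\nu(\xi)L=\sum_J\eta^JL_J(\xi)$. Then $\deg L_J\le r$. By (2.1), $\Lambda_\nu(\xi)E_\sigma(L)=\sum_Jd^JL_J(\xi)$, so $E(L)$ has order $r$. ∎

The fundamental principle of Ehrenpreis and Palamodov [5, Ch. 8, Thm. 1.3], [9] concerns a constant coefficient system on a bounded convex open set. It provides finitely many irreducible subvarieties $Z_j$ of the zero set of the system, and polynomials $A_j$, such that the smooth solutions are exactly the sums $\sum_j\int_{Z_j}A_j(\zeta,z)e^{\langle\zeta,z\rangle}d\mu_j(\zeta)$. The $\mu_j$ range over the measures for which the integrals converge with all derivatives. Applied to (2.3), it gives:

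**Corollary 2.2.** *There are finitely many varieties $Z_j$ and polynomials $A_j$, depending only on $n,m,r$, such that the locally variational equations of order $r$ on a ball centred at the origin are exactly*
$$T=\operatorname{Re}\,E\Big(\sum_j\int_{Z_j}A_j(\kappa,\lambda;x,y)\,\exp\big(\kappa\cdot x+\lambda_\sigma(d)y^\sigma\big)\,d\mu_j(\kappa,\lambda)\Big).$$
*On every $Z_j$ one has $\deg\lambda_\sigma\le k$.*

The question is whether the integrals can be replaced by arbitrary functions.

## 3 Symbols and Leading Coefficients

Fix $q\le n$ and identify $\mathbb C^q$ with the span of $e_1,\dots,e_q$. We consider polynomials $P(\xi_1,\dots,\xi_s)$ in vectors $\xi_i\in\mathbb C^q$, and we put $\xi_0=-\xi_1-\dots-\xi_s$.

We call $P$ an *admissible symbol of order $r$* if, for all $0\le i<j\le s$, it has degree at most $r$ in $t$ after the substitution $\xi_i\to\xi_i+t\eta$, $\xi_j\to\xi_j-t\eta$. For $i=0$ this means degree at most $r$ in $\xi_j$. By Proposition 2.1, if $T$ is locally variational of order $r$, then
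$$P=\Lambda_{\sigma_1}(\xi_1)\cdots\Lambda_{\sigma_s}(\xi_s)T_{\sigma_0}(z)\tag{3.1}$$
is admissible at every point $z$.

The group $GL_s$ acts on the column $(\xi_1,\dots,\xi_s)$. Let $g_{ij}(t)\in GL_s$ be the map
$$\xi_j\to t\xi_j,\qquad \xi_i\to\xi_i+(1-t)\xi_j,$$
which fixes the other vectors. Its determinant is $t$. Then $P$ is admissible if and only if every $P(g_{ij}(t)\xi)$ has degree at most $r$ in $t$. In particular, the homogeneous components of an admissible symbol are admissible.

From now on $s=q+N$, $\zeta_l=\xi_{q+l}$ and $\Delta=\det(\xi_1,\dots,\xi_q)$.

**Lemma 3.1.** *If $P$ is admissible, its part of degree $qr$ in $\xi_1,\dots,\xi_q$ has the form $\Delta^rR(\zeta_1,\dots,\zeta_N)$.*

**Proof:** This part $P^\circ$ has degree exactly $r$ in each of $\xi_1,\dots,\xi_q$. It inherits the degree condition for pairs $1\le i,j\le q$. Displaying only these two arguments, we find that
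$$P^\circ(\xi_i+t\eta,-t\eta)=(-t)^rP^\circ(\xi_i+t\eta,\eta)$$
has degree at most $r$ in $t$. So $P^\circ$ is invariant under $\xi_i\to\xi_i+t\xi_j$. These maps generate $SL_q$, and the claim follows. ∎

We call $R$ the *leading symbol* of $P$. The *leading coefficients of rank $q$* of $T$ are
$$w_{\sigma_0\dots\sigma_q}=\partial_{\sigma_1}^{re_1}\cdots\partial_{\sigma_q}^{re_q}T_{\sigma_0}.$$
For the symbol (3.1), evaluation of $P^\circ$ at $e_1,\dots,e_q$ gives
$$R=\Lambda_{\sigma_{q+1}}(\zeta_1)\cdots\Lambda_{\sigma_s}(\zeta_N)\,w_{\sigma_0\dots\sigma_q}(z).\tag{3.2}$$

For $q=n$, the $w$'s are the coefficients of the hyper-Jacobians of degree $n$. For example, if $m=1$ and $r=2$, then $w$ is the coefficient of $\det(y_{ij})$. Lemma 3.1 also shows that a linear change of $x^1,\dots,x^q$ multiplies the $w$'s of rank $q$ by a constant.

To pass from symbols to equations, let $P[y^{\sigma_1},\dots,y^{\sigma_s}]$ be obtained from $P$ by replacing $\xi_1^{I_1}\cdots\xi_s^{I_s}$ with $y^{\sigma_1}_{I_1}\cdots y^{\sigma_s}_{I_s}$. Let $P^{(i)}$ be $P$ written in terms of the $\xi_j$ with $0\le j\le s$, $j\ne i$. Integration by parts gives
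$$E_\sigma\big(y^{\sigma_0}P[y^{\sigma_1},\dots,y^{\sigma_s}]\big)=\sum_{i:\ \sigma_i=\sigma}P^{(i)}[y^{\sigma_0},\dots,\widehat{y^{\sigma_i}},\dots,y^{\sigma_s}].\tag{3.3}$$
If $P$ is admissible, this has order $r$.

## 4 The Fock Space Representation of Symbols

### 4.1 Moments and the Berezin Integral

Let $\mathcal G$ be the Grassmann algebra, or fermionic Fock space, with generators $\theta_i^\alpha$ ($1\le i\le s$, $1\le\alpha\le r$). Put $\theta_0=0$. For a non-empty set $S\subset\{1,\dots,r\}$, let $\theta_i^S$ be the ordered product of the $\theta_i^\alpha$, $\alpha\in S$. The *moments* are
$$M^S_c=\sum_{i=1}^s\xi_{i,c}\,\theta_i^S\qquad(1\le c\le q).$$
For $F\in\mathbb C[\xi]\otimes\mathcal G$ we define
$$\beta(F)=\int\delta\,F,\qquad \delta=\prod_{c,\alpha}M_c^{\{\alpha\}},$$
where $\int$ takes the coefficient of the top monomial of $\mathcal G$. Note that $\delta M^{\{\alpha\}}_c=0$. If $\Theta$ is the product of all $\theta_i^\alpha$ with $i>q$, then
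$$\beta\big(Q(\zeta)\,\Theta\big)=\pm\Delta^rQ(\zeta).\tag{4.1}$$

For $g\in GL_s$ put
$$g^*P(\xi)=(\det g)^{-r}P(g\xi),\qquad g^*F(\xi,\theta)=F(g\xi,g^{-\mathsf T}\theta).$$
The $M_c^{\{\alpha\}}$ are invariant, so $\beta(g^*F)=g^*\beta(F)$. A symbol $P$ is admissible if and only if every $g_{ij}(t)^*P$ is a polynomial in $1/t$. On the odd variables, $g_{ij}(t)$ acts by
$$\theta_j\to\theta_i+(\theta_j-\theta_i)/t\tag{4.2}$$
and fixes the other $\theta_l$.

We call $F$ *compatible* if, for all $0\le i<j\le s$ and all $c$,
$$\Big(\frac{\partial F}{\partial\xi_{i,c}}-\frac{\partial F}{\partial\xi_{j,c}}\Big)\Big|_{\theta_j=\theta_i}=0.$$
Here the first term is zero for $i=0$.

**Lemma 4.1.** *Let $P$ be admissible and homogeneous of degree $qr+a$, with $a\ge0$. There is a compatible $F$, homogeneous of degree $a$ in $\xi$ and of degree $rN$ in $\theta$, such that $\beta(F)$ is admissible and has the same leading symbol as $P$.*

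**Proof:** (i) Let $\mathcal F$ be the space of all elements of these degrees, and put $\mathcal I=\beta(\mathcal F)$. Give the polynomials the bosonic Fock scalar product $\langle P,Q\rangle=\bar Q(\partial)P|_{\xi=0}$. It is invariant under $U(s)$, so the orthogonal projector $\Pi$ onto $\mathcal I$ commutes with $GL_s$. Hence $\Pi P$ and $P-\Pi P$ are admissible.

Let $R'$ be the leading symbol of $P-\Pi P$. By (4.1), $\Delta^rR'\in\mathcal I$. Distinct monomials are orthogonal, so
$$0=\langle P-\Pi P,\Delta^rR'\rangle=\|\Delta^rR'\|^2.$$
Thus $\Pi P$ has the same leading symbol as $P$.

(ii) By complete reducibility, $\beta:\mathcal F\to\mathcal I$ has an equivariant right inverse. Let $F$ be the image of $\Pi P$ under it. Then $g_{ij}(t)^*F$ is a polynomial in $1/t$. By (4.2), its restriction to $\theta_j=\theta_i$ equals the restriction of $F(g_{ij}(t)\xi,\theta)$, which is a polynomial in $t$. So this restriction does not depend on $t$. Setting $t=0$ shows that $F$ is compatible. ∎

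**Lemma 4.2.** *Let $F$ be compatible and homogeneous of degree $a$ in $\xi$ and of degree $b\le s-1$ in $\theta$. Then $F$ is a sum of terms $G\,M_{c_1}^{S_1}\cdots M^{S_a}_{c_a}$, with $G\in\mathcal G$ of degree $b-\sum|S_l|$.*

**Proof:** (i) We use the following fact. Suppose that several disjoint sets of free generators of a Grassmann algebra are given, and that an element vanishes whenever one of these sets is put to zero. Then each of its monomials contains a generator from every set.

Let $\vartheta=(\vartheta^1,\dots,\vartheta^r)$ be new odd variables. In (A) and (B) below, further odd variables may be present as parameters.

(A) *If $f_0,\dots,f_s$ are homogeneous of degree $b$ and $f_i=f_j$ on $\theta_i=\theta_j$, then $f_i=\varphi(\theta_i)$ for some $\varphi(\vartheta)$ of total degree $b$.*

Suppose that, after subtracting such a $\varphi$, we have $f_0=\dots=f_{j-1}=0$. The components of $\theta_j-\theta_0,\dots,\theta_j-\theta_{j-1}$ belong to a system of free generators. So each monomial of $f_j$ has a factor from each of these $j$ sets. Replace $\theta_j$ by $\vartheta$ in those $j$ factors. The result vanishes at $\vartheta=\theta_i$ for $i<j$, and equals $f_j$ at $\vartheta=\theta_j$. Subtract it and continue.

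(B) *If $\varphi(\vartheta)$ has total degree $b\le s-1$ and all $\varphi(\theta_l)$ vanish on $\theta_i=\theta_j$, then $\varphi$ vanishes on $\theta_i=\theta_j$.*

Indeed, $s$ distinct points $\theta_l$ remain, counting $\theta_0$. The corresponding $\vartheta-\theta_l$ are $s$ sets of free generators. So a non-zero $\varphi$ would have degree at least $s$.

(ii) Write
$$F=\sum f^{c_1\dots c_a}_{i_1\dots i_a}\,\xi_{i_1,c_1}\cdots\xi_{i_a,c_a},$$
where $a!f$ is the corresponding derivative of $F$. Put $f=0$ if some $i_l=0$, and fix the upper indices. By compatibility, changing one lower index from $i$ to $j$ does not change $f$ on $\theta_i=\theta_j$.

Apply (A) to the first lower index. By (B), the interpolating elements have the same property in the remaining indices. After $a$ steps we obtain $\varphi$, of total degree $b$, with
$$f_{i_1\dots i_a}=\varphi(\theta_{i_1},\dots,\theta_{i_a})\qquad(0\le i_l\le s).$$
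Since $f=0$ when $i_l=0$, we may delete from $\varphi(\vartheta_1,\dots,\vartheta_a)$ the monomials free of $\vartheta_l$, for each $l$ in turn. Summation over $i_1,\dots,i_a$ now turns each $\vartheta_l^{S_l}$ into $M_{c_l}^{S_l}$. ∎

### 4.2 The Structure Theorem

For $|S|\ge2$, let $b^S=(b_1^S,\dots,b_q^S)$ be a vector of indeterminates of the same parity as $|S|$. Put
$$X(\vartheta)=\sum_{|S|\ge2}b^S\vartheta^S,\qquad \Gamma=\exp\sum_{l=1}^N\zeta_l\cdot X(\theta_{q+l}).$$
If $\Gamma$ is expanded in monomials in $b$ and $\theta$, its coefficients are polynomials in $\zeta$.

**Theorem 4.3.** *If $q\ge(r-1)N+1$, the leading symbol of every admissible symbol of order $r$ is a linear combination of coefficients of $\Gamma$.*

**Proof:** We may assume that the symbol is homogeneous, and we take $F$ from Lemma 4.1. The hypothesis says that $rN\le s-1$, so Lemma 4.2 applies. The terms containing a moment with $|S|=1$ are killed by $\delta$, and we drop them.

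Let $g$ multiply $\xi_1,\dots,\xi_q$ by $t$ and fix the $\zeta_l$. As $t\to\infty$, we have $g^*\beta(F)\to\Delta^rR$. On the other hand, for $|S|\ge2$,
$$g^*M_c^S\to\bar M^S_c=\sum_l\zeta_{l,c}\,\theta_{q+l}^S,$$
and each $g^*G$ tends to the value of $G$ at $\theta_1=\dots=\theta_q=0$.

So $g^*F$ tends to an element of degree $rN$ in the $rN$ generators $\theta_{q+l}^\alpha$. This element is of the form $Q(\zeta)\Theta$, and $R=\pm Q$ by (4.1). Hence $R$ is a linear combination of coefficients of products of the $\bar M_c^S$. Finally, $\Gamma=\exp\sum b_c^S\bar M_c^S$ is the generating function of these products. ∎

The next proposition gives examples in every dimension. By a *Pfaffian* of degree $k$ we mean a form $f(\xi)=\operatorname{Pf}B(\xi)$, where $B$ is a skew $2k\times2k$ matrix of linear forms. The $k$-th power of a linear form is a Pfaffian.

**Proposition 4.4.** *Let $f=\operatorname{Pf}B$ be a Pfaffian of degree $k\ge1$ on $\mathbb C^q$, with $B$ real, and let $N\ge0$. Then $(f(d)y^1)^N$ is a leading coefficient of rank $q$ of a locally variational equation of order $2k$. If $m\ge q+1$, the same holds in order $2k+1$, with only $y^1,\dots,y^{q+1}$ involved.*

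**Proof:** (i) Take $r=2k$ and
$$P=\beta\Big(\exp\sum_{i=1}^s\sum_{\alpha<\alpha'}B_{\alpha\alpha'}(\xi_i)\,\theta_i^\alpha\theta_i^{\alpha'}\Big).$$
The exponent is a linear combination of moments. By (4.2), each $g_{ij}(t)^*M^S_c$ is a polynomial in $1/t$. So $P$ is admissible. The limit used in Theorem 4.3 shows that its leading symbol is $\pm f(\zeta_1)\cdots f(\zeta_N)$.

(ii) We claim that $P$ is symmetric in $\xi_0,\dots,\xi_s$. A permutation of these vectors defines an element $g\in GL_s$ with $(\det g)^r=1$. The permutations of $\xi_1,\dots,\xi_s$ preserve all moments. The exchange of $\xi_0$ and $\xi_1$ acts by $\theta_1\to-\theta_1$ and $\theta_i\to\theta_i-\theta_1$ for $i\ge2$. It therefore sends
$$M_c^{\{\alpha,\alpha'\}}\to M_c^{\{\alpha,\alpha'\}}-M_c^{\{\alpha\}}\theta_1^{\alpha'}-\theta_1^\alpha M_c^{\{\alpha'\}}.$$
The extra terms are killed by $\delta$, which proves the claim.

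By (3.3), $T_1=P[y^1,\dots,y^1]$, with the other $T_\sigma$ equal to zero, is variational of order $2k$. By (3.2), $w_{1\dots1}$ is a non-zero constant multiple of $(f(d)y^1)^N$.

(iii) The product $P\Delta$ is admissible of order $2k+1$, and it is symmetric in $\xi_0,\zeta_1,\dots,\zeta_N$. Take
$$L=y^1\,(P\Delta)[y^2,\dots,y^{q+1},y^1,\dots,y^1].$$
By (3.3), $E(L)$ has order $2k+1$ and $E_1(L)=(N+1)(P\Delta)[y^2,\dots,y^{q+1},y^1,\dots,y^1]$. So $w_{1,2,\dots,q+1}$ is a non-zero constant multiple of $(f(d)y^1)^N$. ∎

## 5 The Equations for the Leading Coefficients

By a *$k$-operator* we mean a polynomial with constant coefficients in the $\partial^I_\sigma$ with $|I|=k$.

### 5.1 One Equation of Even Order

Let $m=1$ and $r=2k\ge2$. A $k$-operator $h$ is a polynomial function of a form $f$ of degree $k$. If $h$ is homogeneous of degree $N$, then
$$h\,(f(d)y)^N=N!\,h(f).\tag{5.1}$$
Let $\mathrm{Pf}_{k,n}$ be the closure of the set of Pfaffians of degree $k$ on $\mathbb C^n$, and let $\mathfrak p_{k,n}$ be its ideal. By Lemma 8.1, for $n>\binom r2$ this ideal is generated in degrees at most $N_k$, where $N_k>\binom r2$ does not depend on $n$.

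**Theorem 5.1.** *Let $m=1$ and $r=2k\ge2$.*

*(a) If $h\in\mathfrak p_{k,q}$ is homogeneous of degree $N$ and $q\ge(r-1)N+1$, then $h$ annihilates the leading coefficient of rank $q$ of every locally variational equation of order $r$.*

*Suppose now that $q=n\ge(r-1)N_k+1$.*

*(b) A $k$-operator annihilates the leading coefficients of all locally variational equations of order $r$ if and only if it belongs to $\mathfrak p_{k,n}$.*

*(c) A real polynomial in the $y_I$, $|I|=k$, is the leading coefficient of such an equation if and only if it is a linear combination of powers $(\operatorname{Pf}B(d)\,y)^N$.*

*(d) For a real form $f$ of degree $k$, all the powers $(f(d)y)^N$ are leading coefficients if and only if $f\in\mathrm{Pf}_{k,n}$.*

**Proof:** (a) In $h$, replace each monomial $\partial^{I_1}\cdots\partial^{I_N}$ by the functional which extracts the coefficient of $\zeta_1^{I_1}\cdots\zeta_N^{I_N}$. This gives a functional $\tilde h$ with
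$$\tilde h(R)=(hw)(z),\qquad \tilde h\big(f(\zeta_1)\cdots f(\zeta_N)\big)=h(f),$$
where $R$ is as in (3.2). It sees only the part of degree $k$ in each $\zeta_l$.

Each $\theta_{q+l}$ has only $2k$ components. So only sets with $|S|=2$ contribute to this part of $\Gamma$, which is therefore
$$\pm\,\Theta\prod_l\operatorname{Pf}B(\zeta_l),\qquad B_{\alpha\alpha'}(\zeta)=\zeta\cdot b^{\{\alpha,\alpha'\}}\quad(\alpha<\alpha').$$
Hence $\tilde h(\Gamma)=0$, and $hw=0$ by Theorem 4.3.

(b) By (a), the generators of $\mathfrak p_{k,n}$ annihilate every $w$. Conversely, suppose that $h$ annihilates every $w$. By Proposition 4.4 and (5.1), its homogeneous components vanish on the Pfaffians of real matrices, and hence on all Pfaffians.

(c), (d) By (5.1), the part of degree $N$ of $\mathfrak p_{k,n}$ is the annihilator of the span of the $N$-th powers in (c). So this span consists of the homogeneous polynomials of degree $N$ annihilated by $\mathfrak p_{k,n}$. Both statements now follow from (b) and Proposition 4.4. ∎

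**Remark 5.2.** For $r=4$ one has $N_2=7$. Thus for $n\ge22$ the conditions on $w$ are the $7\times7$ minors of the symmetric matrix with entries $(1+\delta_{ij})\,\partial/\partial y_{ij}$.

**Remark 5.3.** A $k\times k$ determinant is a Pfaffian of degree $k$. Conversely, a Pfaffian of degree $k$, multiplied by a suitable power of a linear form, is a determinant of size polynomial in $k$ [16], [22].

Let $\ell$ be an extra variable. Let $k(p)$ be the least $k$ such that, for $f=\ell^{\,k-p}\operatorname{per}_p$, all the powers $(f(d)y)^N$ are leading coefficients in order $2k$ for all large $n$. By (d), the conjecture of Mulmuley and Sohoni [17] is equivalent to the statement that $k(p)$ is not bounded by a polynomial in $p$.

### 5.2 Systems of Odd Order

**Proposition 5.4.** *Let $r=2k+1\ge3$, $p=r(r-1)+1$, $q=2p(r-1)+1\le n$ and $m\ge q+1$. There is a non-zero $k$-operator, involving only $y^1,\dots,y^{q+1}$ and $I\in\mathbb N^q$, which annihilates all leading coefficients of rank $q$ of all locally variational equations of order $r$.*

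**Proof:** Take $N=2p$ and
$$H(X_1,\dots,X_N)=\det(X_1,\dots,X_p)^k\,\det(X_{p+1},\dots,X_{2p})^k,$$
where the determinants use the first $p$ coordinates. Put
$$h=H(\partial_{\zeta_1},\dots,\partial_{\zeta_N})\,\Lambda_1(\zeta_1)\cdots\Lambda_N(\zeta_N)\big|_{\zeta=0}.$$
This is a $k$-operator. It is non-zero because the factors refer to different dependent variables. By (3.2) and Theorem 4.3, it suffices to prove that
$$H\big(X(\theta_{q+1}),\dots,X(\theta_{q+N})\big)=0.$$

Expand the $2k$ determinants by multilinearity, so that every column has the form $b^S\theta_{q+l}^S$. Consider a non-zero term.

Each $l$ occurs in $k$ columns, and the corresponding sets $S\subset\{1,\dots,2k+1\}$ are disjoint. So at most one of them has three elements, and the others have two. Thus at most $2p$ columns have $|S|=3$.

On the other hand, a set with $|S|=2$ cannot occur twice in one determinant. So each determinant has at least $p-\binom r2>p/2$ columns with $|S|=3$, and in total there are more than $kp$.

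For $k\ge2$ this is a contradiction. For $k=1$, the term contains more than $p$ factors chosen among the $p$ odd indeterminates $b_c^{\{1,2,3\}}$, $c\le p$, so it is zero. ∎

### 5.3 Systems of Even Order

Here two independent variables are enough.

**Proposition 5.5.** *Let $r=2k\ge2$ and $n,m\ge2$. Let $\rho$ be the resultant of the two binary forms $\sum\xi^I\partial^I_\sigma$ ($\sigma=1,2$), summed over $I\in\mathbb N^2$, $|I|=k$. Some power of $\rho$ annihilates $w_{\sigma_0\sigma_1\sigma_2}$, for $\sigma_j\le2$, for every locally variational equation of order $r$.*

**Proof:** The ideal $\mathfrak a$ for $n=m=2$ is contained in the one for larger $n,m$, so we work with the former. Put $\gamma=\partial^{re_1}_{\sigma_1}\partial^{re_2}_{\sigma_2}$. By Proposition 2.1, it suffices to show that $\rho^j\gamma\in\mathfrak a$ for some $j$.

By the Nullstellensatz and Krull's intersection theorem, this reduces to the following statement. Let $(\mathcal O,\mathfrak m)$ be a finite dimensional local $\mathbb C$-algebra. Let $\lambda_1,\lambda_2\in\mathcal O[\xi]$ satisfy
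$$\deg_\xi\ \lambda_\sigma(\xi+\eta)\lambda_\nu(-\xi)\le2k.\tag{5.2}$$
Suppose that their reductions $\bar\lambda_\sigma$ modulo $\mathfrak m$ have degree $k$ and coprime leading forms $f_\sigma$. If $\deg\lambda_\sigma\le2k$, then any product of two coefficients of degree $2k$ is zero.

(i) Without using $\deg\lambda_\sigma\le 2k$, we prove that
$$\lambda=e^{a\cdot\xi}\lambda',\qquad a\in\mathfrak m\times\mathfrak m,\quad\deg\lambda'\le k.\tag{5.3}$$
Multiplication by $e^{a\cdot\xi}$ preserves (5.2). We use induction on $\dim\mathcal O$, the case $\mathfrak m=0$ being clear. Choose $0\ne\epsilon\in\mathfrak m$ with $\epsilon\mathfrak m=0$. By the induction hypothesis we may assume that $\lambda=\lambda'+\epsilon\psi$, with $\deg\lambda'\le k$ and $\psi\in\mathbb C[\xi]^2$. Then (5.2) says that
$$Q(\psi)=\psi_\sigma(\xi+\eta)\bar\lambda_\nu(-\xi)+\bar\lambda_\sigma(\xi+\eta)\psi_\nu(-\xi)$$
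has degree at most $2k$ in $\xi$.

Suppose that $\psi$ has degree $k+e$ with $e\ge1$, and let $\psi^\circ$ be its top part. Then
$$\psi^\circ_\sigma f_\nu+(-1)^ef_\sigma\psi^\circ_\nu=0.$$
Taking $\sigma=\nu$ shows that $e$ is odd. Taking $\sigma\ne\nu$ and using coprimality gives $\psi^\circ_\sigma=\varphi f_\sigma$, for a form $\varphi\ne0$ of degree $e$. Write $\psi=\varphi\bar\lambda+\psi'$ with $\deg\psi'<k+e$. Then
$$Q(\psi)=\big(\varphi(\xi+\eta)-\varphi(\xi)\big)\bar\lambda_\sigma(\xi+\eta)\bar\lambda_\nu(-\xi)+Q(\psi').$$
The part of degree $2k+e-1$ in $\xi$ is $(-1)^k(\eta\cdot\nabla\varphi)f_\sigma f_\nu$ plus a term independent of $\eta$. It is non-zero, so $e=1$. Now $e^{-\epsilon\varphi}\lambda=\lambda'+\epsilon\psi'$ has degree at most $k$, which proves (5.3).

(ii) Suppose that $\deg\lambda\le2k$. Take $\xi\in\mathbb C^2$ with $f_1(\xi)\ne0$. By (5.3), the coefficient of $t^{2k+1}$ in $\lambda_1(t\xi)$ is $(a\cdot\xi)^{k+1}$ times a unit. So $(a\cdot\xi)^{k+1}=0$ for generic $\xi$, and hence $(a_1,a_2)^{k+1}=0$. The coefficients of degree $2k$ of $\lambda$ lie in $(a_1,a_2)^k$. Since $2k\ge k+1$, their products vanish. ∎

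## 6 General Solutions in Finite Terms

Let $U$ be a non-empty open subset of a jet space of order at least $r$. Consider a formula
$$T_\sigma(z)=\Phi_\sigma\big(z,\ j^{l}f_1(\phi_1(z)),\dots,\ j^{l}f_A(\phi_A(z))\big),\qquad z\in U.\tag{6.1}$$
Here $\Phi$ and the maps $\phi_a:U\to\mathbb R^{n_a}$ are fixed and smooth, and $j^lf_a$ is the collection of derivatives of order at most $l$ of a smooth function $f_a$ on $\mathbb R^{n_a}$. We call (6.1) a *general solution in finite terms* in order $r$ if:

1. for all $f_1,\dots,f_A$, the equation $T$ is locally variational of order $r$;
2. every germ, at a point of $U$, of a locally variational equation of order $r$ is obtained in this way.

This includes all formulas $T=E(L)$ in which $L$ is expressed through arbitrary functions.

Fix $q\le n$ and $\mu\le m$. Let $\Sigma$ be the vector space with coordinates $y^\sigma_I$, where $\sigma\le\mu$, $I\in\mathbb N^q$ and $|I|=k$. Let $w(T)$ be the collection of the leading coefficients of rank $q$ with all indices at most $\mu$. Let $\mathfrak h$ be the ideal of the constant coefficient operators on $\Sigma$ which annihilate $w(T)$ for every locally variational $T$ of order $r$, on any open set.

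**Lemma 6.1.** *Suppose that $\mathfrak h\ne0$. Suppose also that, for some linear function $\ell\ne0$ on $\Sigma$, every power of $\ell$ is a component of some $w(T)$. Then there is no general solution in finite terms.*

**Proof:** (i) Linear changes of $x^1,\dots,x^q$ and of $y^1,\dots,y^\mu$ transform the components of $w$ linearly among themselves. So $\mathfrak h$ is homogeneous and invariant under the connected group $GL_q(\mathbb C)\times GL_\mu(\mathbb C)$.

Let $C\subset S^k\mathbb C^q\otimes\mathbb C^\mu$ be the zero set of $\mathfrak h$, and let $D=\dim C$. The cone $C$ is proper and contains $\ell$, so $D\ge1$. A linear subspace of dimension $D$ in $C$ would be an irreducible component, and hence invariant. This is impossible, because the representation is irreducible. So every linear subspace contained in $C$ has dimension less than $D$.

(ii) Fix a point $z$. Let $V_K$ be the vector space of the $K$-jets at $z$, in the directions of $\Sigma$, of all $w(T)$. By the transitivity noted in Section 2, an operator $h$ with $(hw(T))(z)=0$ for all $T$ belongs to $\mathfrak h$. So the span of the components of the elements of $V_K$ is dual to the space of operators of order at most $K$ modulo $\mathfrak h$. The Hilbert function of $\mathfrak h$ then gives
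$$\dim V_K\ge cK^D,\qquad c>0.\tag{6.2}$$

(iii) Suppose that (6.1) is a general solution. Take an affine subspace parallel to $\Sigma$ which meets $U$. In it choose an open set $O\subset U$ on which each $\phi_a|_O$ has constant rank $\rho_a$.

Fix $f_1,\dots,f_A$ and vary $f_a$ in a direction $\dot f$. On $O$, a component of $w$ varies by
$$\dot w=\sum_{|J|\le l+q}c_J\cdot(\partial_J\dot f)\circ\phi_a,$$
where the $c_J$ are smooth and do not depend on $\dot f$. By property 1, $h\dot w=0$ for all $h\in\mathfrak h$.

We claim that all $c_J$ vanish on $O$ if $\rho_a\ge D$. If not, let $j$ be the largest $|J|$ with $c_J\not\equiv0$. Take $\dot f(u)=e^{t\kappa\cdot u}$ and a homogeneous $h\in\mathfrak h$. Then $e^{-t\kappa\cdot\phi_a}h\dot w$ is a polynomial in $t$. Its coefficient of $t^{j+\deg h}$ is
$$h\big(\nabla(\kappa\cdot\phi_a)\big)\sum_{|J|=j}c_J\kappa^J,$$
where the gradient is taken along $O$. Choose a point where the last sum is a non-zero polynomial in $\kappa$. At this point every $h\in\mathfrak h$ vanishes on all the gradients $\nabla(\kappa\cdot\phi_a)$. These form a linear space of dimension $\rho_a\ge D$, which contradicts (i).

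(iv) Fix $z\in O$. Formula (6.1) defines a smooth map from the space of $(K+l+q)$-jets of $f_1,\dots,f_A$, at the points $\phi_a(z)$, to $V_K$. By property 2 it is surjective.

By (iii), only the $f_a$ with $\rho_a\le D-1$ contribute to its differential. For these, each $(\partial_J\dot f)\circ\phi_a$ is, near $z$ in $O$, a function of $\rho_a$ fixed coordinates. So the rank of the map is everywhere at most $c'K^{D-1}$, with $c'$ independent of $K\ge1$. For large $K$, this contradicts (6.2) and Sard's theorem. ∎

We can now prove the main result.

**Theorem 6.2.** *The locally variational equations of order $r$ have no general solution in finite terms, on any open set, in each of the following cases:*

*(a) $r\ge2$ is even, $n\ge2$ and $m\ge2$;*

*(b) $r\ge3$ is odd and $n,m\ge2r^3$;*

*(c) $r\ge4$, $m=1$ and $n\ge r^3/2$.*

**Proof:** We apply Lemma 6.1. In all cases, Proposition 4.4 provides $\ell=y^1_{ke_1}$. It remains to choose $q$ and $\mu$ so that $\mathfrak h\ne0$.

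(a) Take $q=\mu=2$ and use Proposition 5.5.

(b) Take $q$ as in Proposition 5.4 and $\mu=q+1$. Then $\mu=2r^3-4r^2+4r\le2r^3$.

(c) We may assume that $r=2k$ is even, with $k\ge2$. Take $\mu=1$, $N=\binom r2+1$ and $q=(r-1)N+1\le r^3/2$. By Lemma 8.1, $\mathfrak p_{k,q}$ contains a non-zero element of degree $N$. By Theorem 5.1(a), it lies in $\mathfrak h$. ∎

**Corollary 6.3.** *A general solution in finite terms exists for all $n$ and $m$ if and only if $r\le1$. For $m=1$, it exists for all $n$ if and only if $r\le3$. For even $r\ge2$ and $m\ge2$, it exists if and only if $n=1$.*

**Proof:** The negative statements are Theorem 6.2. The positive ones are known.

- For $r=0$, one has $T_\sigma=\partial f/\partial y^\sigma$.
- For $r=1$, one has $T=E(L)$, where $L$ is the horizontal part of an arbitrary $n$-form in the variables $x,y$ [13].
- For $m=1$ and $r=2$, the same holds with an arbitrary $n$-form on $J^1$ [3], [6]. The case $r=3$ reduces to this one.
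- For $n=1$ and $r=2k$, one has $T=E(L)$ with $L$ an arbitrary function of order $k$ [15]. ∎

## 7 Conclusions

The two classification problems of the Introduction have different answers. The trivial Lagrangians are given by arbitrary functions. The variational equations of a fixed order are given by integrals over algebraic varieties, and in general the integrals cannot be avoided. Already the leading coefficient of one equation is governed by the orbit closure of the Pfaffian.

Some questions remain open. We do not decide whether a solution in finite terms exists for one equation of order $r\ge4$, or for a system of odd order $r\ge3$, when the numbers of variables are below the bounds of Theorem 6.2. We do not claim that these bounds are sharp. Theorem 5.1 determines the dependence of the leading coefficient on the derivatives of order $k$, but not the hyper-Jacobian coefficients of low degree. Finally, we have not made the varieties and polynomials of Corollary 2.2 explicit.

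## 8 Appendix

**Lemma 8.1.** *Let $p=\binom{2k}2$ and $n>p$. The ideal $\mathfrak p_{k,n}$ is generated in degrees at most $N_k$, for a number $N_k\ge p+1$ independent of $n$. One can take $N_2=7$. For $k\ge2$, the ideal contains a non-zero element of degree $p+1$.*

**Proof:** (i) Consider the matrix whose rows are the coefficient vectors of the $n$ first derivatives of a form $f$. Let $\mathfrak s$ be the ideal generated by its minors of size $p+1$. A Pfaffian is a polynomial in $p$ linear forms, so $\mathfrak s\subset\mathfrak p_{k,n}$. For $k\ge2$, the sum of the $k$-th powers of the coordinates shows that $\mathfrak s\ne0$.

(ii) The ideal $\mathfrak s$ contains every irreducible $GL_n$-submodule whose Young diagram has more than $p$ rows. This is due to Porras [19], and we recall the argument. The map
$$H\mapsto H(\partial_{\zeta_1},\dots,\partial_{\zeta_N})\,f(\zeta_1)\cdots f(\zeta_N)$$
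is an equivariant surjection from the polynomials $H(X_1,\dots,X_N)$ of degree $k$ in each vector onto the polynomials of degree $N$ in $f$. The components with more than $p$ rows lie in the ideal of the minors of size $p+1$ of the matrix $(X_{l,c})$ [8]. Such a minor times a monomial is sent to a multiple of a generator of $\mathfrak s$.

(iii) An irreducible submodule of $\mathfrak p_{k,n}$ with at most $p$ rows is generated by a weight vector which depends only on the restriction of $f$ to $\mathbb C^p$. This vector lies in $\mathfrak p_{k,p}$, and $\mathfrak p_{k,p}\subset\mathfrak p_{k,n}$. So $\mathfrak p_{k,n}$ is generated by $\mathfrak s$ and the $GL_n$-translates of the generators of $\mathfrak p_{k,p}$. This gives $N_k$.

For $k=2$, the generic Pfaffian is a non-degenerate quadratic form in its six entries. Hence $\mathfrak p_{2,6}=0$ and $\mathfrak p_{2,n}=\mathfrak s$. ∎

## References

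[1] I. M. Anderson, *The Variational Bicomplex*, Utah State University, 1989.

[2] I. M. Anderson, T. Duchamp, On the existence of global variational principles, Amer. J. Math. 102 (1980), 781–868.

[3] I. M. Anderson, T. Duchamp, Variational principles for second order quasi-linear scalar equations, J. Differential Equations 51 (1984), 1–47.

[4] J. M. Ball, J. C. Currie, P. J. Olver, Null Lagrangians, weak continuity, and variational problems of arbitrary order, J. Funct. Anal. 41 (1981), 135–174.

[5] J.-E. Björk, *Rings of Differential Operators*, North-Holland, 1979.

[6] R. Bryant, P. Griffiths, D. Grossman, *Exterior Differential Systems and Euler-Lagrange Partial Differential Equations*, University of Chicago Press, 2003.

[7] A. Chatzistavrakidis, F. S. Khoo, D. Roest, P. Schupp, Tensor Galileons and gravity, JHEP 03 (2017), 070.

[8] C. De Concini, D. Eisenbud, C. Procesi, Young diagrams and determinantal varieties, Invent. Math. 56 (1980), 129–165.

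[9] L. Ehrenpreis, *Fourier Analysis in Several Complex Variables*, Wiley, 1970; V. P. Palamodov, *Linear Differential Operators with Constant Coefficients*, Springer, 1970.

[10] I. M. Gel'fand, L. A. Dikii, Asymptotic behaviour of the resolvent of Sturm-Liouville equations and the algebra of the Korteweg-de Vries equations, Russian Math. Surveys 30:5 (1975), 77–113.

[11] D. R. Grigore, The variational sequence on finite jet bundle extensions and the Lagrangian formalism, arXiv:dg-ga/9702016.

[12] D. R. Grigore, Variational equations and symmetries in the Lagrangian formalism II. Arbitrary vector fields, arXiv:hep-th/9512176.

[13] A. Haková, O. Krupková, Variational first-order partial differential equations, J. Differential Equations 191 (2003), 67–89.

[14] D. Kochan, P. Ševera, Differential gorms, differential worms, arXiv:math/0307303.

[15] O. Krupková, *The Geometry of Ordinary Variational Equations*, Lecture Notes in Math. 1678, Springer, 1997.

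[16] M. Mahajan, P. R. Subramanya, V. Vinay, The combinatorial approach yields an NC algorithm for computing Pfaffians, Discrete Appl. Math. 143 (2004), 1–16.

[17] K. Mulmuley, M. Sohoni, Geometric complexity theory I, SIAM J. Comput. 31 (2001), 496–526.

[18] A. Padilla, V. Sivanesan, Covariant multi-galileons and their generalisation, arXiv:1210.4026.

[19] O. Porras, Rank varieties and their resolutions, J. Algebra 186 (1996), 677–723.

[20] D. Saunders, On Lagrangians with reduced-order Euler-Lagrange equations, SIGMA 14 (2018), 089.

[21] V. Sivanesan, Proof of the most general multiple-scalar field theory in Minkowski space-time free of Ostrogradski ghost, arXiv:1307.8081.

[22] L. G. Valiant, Completeness classes in algebra, Proc. 11th ACM Symposium on Theory of Computing (1979), 249–261.
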